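\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fm}{F_{max}}

\begin{document}
\pagestyle{plain}

\title{How Many Cells Does a Clustering Induced Voronoi Diagram Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A {\em clustering induced Voronoi diagram (CIVD)} of a set $P$ of $n$ points assigns to each query point $q$ the subset of $P$ with the largest joint influence on $q$. Chen, Huang, Liu and Xu showed that, in fixed dimension, $O(n\log n)$ cells give a $(1-\epsilon)$-approximation when the influence function has three properties. They asked whether one of these, local domination, is necessary. We prove three groups of results.

First, for the vector CIVD, where a point $p$ exerts a force of magnitude $\norm{p-q}^{-t}$, a {\em sublinear} number of cells is enough. In every fixed dimension $O(n^{1/t}\log^3 n)$ cells suffice, and for $t>1$ the exponent $1/t$ is optimal as $\epsilon\to0$.

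Second, when the dimension $d$ is unrestricted, the vector CIVD has a sharp threshold. Every ratio below $1/\sqrt2$ is attained with polynomially many cells, while every ratio above it can require $2^{\Omega(d)}$ cells. If the cluster may be computed at query time, the threshold moves to $\sqrt{2/\pi}$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

Third, local domination is not necessary. Every monotone distance-based influence function has a $(1-\epsilon)$-approximate CIVD with $O(n^2)$ cells in fixed dimension and $n^{O(1/\epsilon^2)}$ cells in any dimension. Without monotonicity, $2^{n-2}$ cells can be required on the line.
\end{abstract}

\section{Introduction}

A Voronoi diagram records, for every location, which input point affects it most. In many settings, however, points act in groups: forces add up, and the density near a location is due to many samples at once. The {\em clustering induced Voronoi diagram} (CIVD) of Chen, Huang, Liu and Xu \cite{CHLX} models this situation. Its sites are all subsets, or {\em clusters}, of an $n$-point set $P\subset\R^d$. An influence function $F(C,q)$ measures the effect of a cluster $C$ on a point $q$, and the cell of $C$ consists of all points at which $C$ is the best cluster.

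As there are $2^n$ sites, the basic question about the model is how many of them are needed. For fixed $d$, it is proved in \cite{CHLX} that $O(n\log n)$ cells give a $(1-\epsilon)$-approximation whenever $F$ is similarity invariant, local, and locally dominating. The main examples are the {\em vector CIVD}, where $F(C,q)$ is the length of a sum of forces of magnitude $\norm{p-q}^{-t}$, and the {\em density-based CIVD}. Three questions remain. (I) Is a nearly linear number of cells the right answer? (II) The bound grows exponentially with $d$, while the intended applications in data mining have many dimensions. Is there a diagram of polynomial size in every dimension? (III) Is local domination necessary? The last question is posed as an open problem in \cite{CHLX}.

For the vector CIVD, the answer to (I) is no. An ordinary Voronoi diagram needs a site for each input point, but a single cluster can be nearly optimal near many input points at once. We show that $O(n^{1/t}\log^3n)$ cells suffice in any fixed dimension, and that the exponent cannot be lowered (Theorems \ref{thm-sub} and \ref{thm-sublow}). For inverse-square forces, such as gravity in $\R^3$, about $\sqrt n$ clusters therefore contain a nearly optimal one for every point of space.

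The answer to (II) depends on the approximation ratio. Every ratio below $1/\sqrt2$ is attained by a vector CIVD whose size is polynomial in $n$ and independent of $d$, and no ratio above $1/\sqrt2$ is (Theorems \ref{thm-high} and \ref{thm-highlow}). A data structure that computes a new cluster for each query does strictly better. It attains any ratio below $\sqrt{2/\pi}$ with query time polynomial in $d$ and $\log n$, and this constant is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem \ref{thm-query}).

The answer to (III) is no. For influence functions that depend monotonically on distances, one family of polynomially many clusters works for all functions simultaneously, in any dimension and without local domination (Theorem \ref{thm-dist}). The property cannot simply be deleted, since otherwise exponential size occurs on the line (Theorem \ref{thm-nold}).

Two limitations should be kept in mind. As in the definition of \cite{CHLX}, a cell need not be connected, so size means the number of distinct cluster sites. We do not claim that the storage, or the number of connected pieces, is sublinear. Also, the diagrams with ratio close to $1/\sqrt2$ are only shown to exist; in polynomial time we obtain the ratio $0.44$.

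Several lines of work are related to ours. Approximate Voronoi diagrams with single-point sites \cite{Har01,AMM,AFM} have been extended to other distance functions \cite{HK15,AAFM}, to $k$-th nearest neighbors \cite{HK14}, and to doubling spaces \cite{AMVX}. All these bounds are exponential in the dimension. In high dimensions, size $n^{O(1/\epsilon^2)}$ is familiar from nearest neighbor search \cite{IM,KOR}, and sums of decaying scalar kernels can be estimated by sampling \cite{HX,BCIS}. Neither gives a fixed family of clusters. Our dimension-free bounds use two known ideas. One is the perceptron argument \cite{Nov}, which plays the role that inner product sketches and terminal embeddings play in \cite{AK,NN}. The other is the enclosing-ball argument behind the $\sqrt2$ barrier for farthest neighbors \cite{GIV,AS}. To our knowledge, no sublinear or dimension-free bound was previously known for the vector CIVD.

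Section \ref{sec-ov} outlines the proofs, and Section \ref{sec-inf} defines the influence functions. Section \ref{sec-red} reduces the query space to finitely many cases. Sections \ref{sec-sub} and \ref{sec-high} treat the vector CIVD in fixed and in high dimensions. Section \ref{sec-dist} treats distance-based influence.

\section{Overview of Small Approximate CIVDs}\label{sec-ov}

Let $P\subset\R^d$ consist of $n\ge2$ distinct points. A {\em query point} is any $q\in\R^d\setminus P$, and $\Fm(q)=\max_{C\subseteq P}F(C,q)$. We write $p_q$ for a point of $P$ nearest to $q$, and $r(q)=\norm{p_q-q}$. Balls $B(x,R)$ are closed.

\begin{definition}\label{def-civd}
Let $0<\rho\le1$. A cluster $C$ {\em serves} $q$ with ratio $\rho$ if $F(C,q)\ge\rho\Fm(q)$. A {\em $\rho$-approximate CIVD} with $k$ cells is a partition of the query points into $k$ sets, each with a cluster that serves all of its points with ratio $\rho$.
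\end{definition}

With $\rho=1-\epsilon$ this is Definition 1 of \cite{CHLX}. A diagram with at most $k$ cells exists exactly when some $k$ clusters together serve every query point. All our constructions produce such families.

For the vector CIVD, the best cluster for $q$ is cut out by a hyperplane through $q$ \cite{CHLX}. Only distances between $r(q)$ and about $n^{1/t}r(q)$ matter. Hence a random hyperplane, chosen in a window of the larger radius, passes close enough to $q$ with probability about $n^{-1/t}$. The difficulty is that one cluster must make such choices in all windows at all scales, and a point of $P$ may matter at $\Omega(n)$ scales. We resolve these conflicts by letting a window control only its {\em light} points. Every point is light in only $O(\log^2n)$ windows. The remaining points of a window are so close together that one global random bit can decide for all of them.

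In high dimensions we separate two effects of moving $q$: it changes the distances to $P$, and it changes the directions. The distances take only polynomially many values up to relative error $\epsilon$. Once they are frozen, the problem becomes a farthest neighbor problem among exponentially many subset sums. The factor $\sqrt2$ comes from that problem.

\section{Influence Function}\label{sec-inf}

We recall the three properties of \cite{CHLX}. {\em Similarity invariance} says that a rotation or scaling about $q$ multiplies all influences by the same factor. {\em Locality} says that moving each $p$ by at most $\epsilon\norm{p-q}$ changes $F(C,q)$ by a factor that tends to $1$ with $\epsilon$; it is required only when no subset of $C$ is better than $C$. {\em Local domination} asks for a polynomial $\mathcal P$ with the following property. If $P'\subseteq P$ contains a point $p$ such that $\mathcal P(n)\norm{p-q}<\epsilon\norm{p'-q}$ for all $p'\notin P'$, then some subset of $P'$ serves $q$ with ratio $1-\epsilon$.

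\begin{definition}
Fix $t\ge1$ and let $K(x)=x/\norm{x}^{t+1}$. The {\em vector influence} is $F(C,q)=\norm{\sum_{p\in C}v_p}$, where $v_p=K(p-q)$. The {\em total strength} at $q$ is $W(q)=\sum_{p\in P}\norm{v_p}$.
\end{definition}

We put $c_t=t2^{t+1}$ and $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem-basic}
The vector influence satisfies the following.
\begin{enumerate}
\item[(a)] $\Fm(q)=\max_{\norm u=1}\sum_{p}\ip{v_p}{u}_+$. In particular, $\sum_p|\ip{v_p}{u}|\le2\Fm(q)$ for every unit vector $u$.
\item[(b)] $W(q)/(2d)\le\Fm(q)\le W(q)$.
\item[(c)] If $\norm y\le\eta\norm x$ and $\eta\le1/2$, then $\norm{K(x+y)-K(x)}\le c_t\eta\norm x^{-t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write the norm as a maximum over $u$ and exchange the two maxima. For (b), the sum in (a), added over the $2d$ vectors $\pm e_i$, equals $\sum_p\norm{v_p}_1\ge W(q)$. The upper bound is the triangle inequality. For (c), the derivative of $K$ at $z$ has operator norm $t\norm z^{-t-1}$, and $\norm z\ge\norm x/2$ on the segment from $x$ to $x+y$. \qed
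\end{proof}

\begin{definition}\label{def-dist}
An influence function is {\em distance-based of degree $t>0$} if $F(C,q)=f_k(r_1,\dots,r_k)$, where $r_1\le\dots\le r_k$ are the distances from $q$ to the points of $C$, $f_k\ge0$, and $f_k(\lambda r_1,\dots,\lambda r_k)=\lambda^{-t}f_k(r_1,\dots,r_k)$ for $\lambda>0$. It is {\em monotone} if $f_k(r)\ge f_k(r')$ whenever $r_i\le r_i'$ for all $i$. It is {\em size-stable} if there are $k_0\ge1$ and $s\ge0$ such that $f_k=0$ for $k<k_0$, and
\[
f_{k'}(r_1,\dots,r_{k'})\ge(k'/k)^sf_k(r_1,\dots,r_k)\qquad\text{for }k_0\le k'\le k .
\]
\end{definition}

A monotone distance-based function is similarity invariant and local, but it need not be locally dominating. For example, take the density $f_k=k/r_k^d$, and set it to $0$ for clusters with fewer than $k_0\ge2$ points, as is common in density-based clustering. This function is monotone and size-stable. It violates local domination with $P'=\{p\}$ and $q$ close to $p$.

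\section{Reducing the Query Space}\label{sec-red}

Throughout, $0<\eta\le1/20$ is an accuracy parameter and $1/\eta\le\Lambda\le2n/\eta$.

\begin{definition}
A query point $q$ is {\em $(\eta,\Lambda)$-plain} if no $p\in P$ satisfies $\eta r(q)<\norm{p-p_q}<\Lambda r(q)$.
\end{definition}

Plain points play the role of the type-1 cells of \cite{CHLX}.

\begin{lemma}\label{lem-plain}
For the vector influence, the cluster $P$ serves every $(\eta,2n/\eta)$-plain point with ratio $1-(c_t+2)\eta$.
\end{lemma}
\begin{proof}
Let $r=r(q)$, and let $k\ge1$ be the number of points within distance $\eta r$ of $p_q$. By Lemma \ref{lem-basic}(c), each of their forces is within $c_t\eta r^{-t}$ of $v_{p_q}$. The other points are at distance at least $nr/\eta$ from $q$, so their total strength is at most $\eta r^{-t}$. Thus $F(P,q)\ge(1-(c_t+1)\eta)kr^{-t}$ and $\Fm(q)\le(1+\eta)kr^{-t}$. \qed
\end{proof}

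The next two lemmas handle the other query points, in fixed and in arbitrary dimension respectively.

\begin{lemma}\label{lem-net}
For fixed $d$ there is a set $Q$ of $O(n(\Lambda/\eta^2)^d)$ query points such that every $q$ that is not $(\eta,\Lambda)$-plain is within distance $\eta r(q)$ of a point of $Q$.
\end{lemma}
\begin{proof}
Take a well-separated pair decomposition \cite{CK}. It consists of $O(n)$ pairs $\{A,A'\}$ of subsets, with representatives $a\in A$ and $a'\in A'$. Both sets have diameter at most $\ell/4$, where $\ell=\norm{a-a'}$, and any two points of $P$ are separated by some pair. For each pair, add to $Q$ the points outside $P$ of a grid of covering radius $\eta\ell/(2\Lambda)$ in $B(a,4\ell/\eta)$.

Let $p$ witness that $q$ is not plain, and take the pair separating $p$ from $p_q$. Then $\ell/2\le\norm{p-p_q}\le3\ell/2$, so $\ell/(2\Lambda)<r(q)<3\ell/(2\eta)$. Hence $\norm{q-a}\le3\ell/\eta$, and some grid point is within $\eta r(q)$ of $q$. It is not in $P$, because $\eta<1$. \qed
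\end{proof}

\begin{lemma}\label{lem-prof}
In any dimension there is a set $\mathcal D$ of $n^{O(1/\eta^2)}$ positive vectors $(D_p)_{p\in P}$ with the following property. For every $q$ that is not $(\eta,\Lambda)$-plain, some $D\in\mathcal D$ satisfies
\[
(1-10\eta)\norm{p-q}\le D_p\le(1+10\eta)\norm{p-q}\qquad\text{for all }p\in P .
\]
For fixed $\eta$, the set $\mathcal D$ can be listed in time polynomial in $n$ and $d$.
\end{lemma}
\begin{proof}
Let $r=r(q)$, and let $\tilde r$ be the power of $1+\eta$ with $\tilde r\le r<(1+\eta)\tilde r$. Since $q$ is not plain, $r$ lies between $\norm{p-p_q}/\Lambda$ and $\norm{p-p_q}/\eta$ for some $p\ne p_q$. So there are only $O(n^2\eta^{-1}\log(n/\eta))$ possible pairs $(p_q,\tilde r)$.

Put $x=(q-p_q)/r$, and write $p-p_q=\ell_pe_p$ with $\ell_p\ge0$ and $\norm{e_p}=1$. Start with $y=0$. While some $p$ has $|\ip{x-y}{e_p}|>\eta$, add $\pm\eta e_p$ to $y$, using the sign of this inner product. Each step lowers $\norm{x-y}^2$ by more than $\eta^2$, so there are at most $\eta^{-2}$ steps. Given $p_q$, the final $y$ is therefore one of at most $(2n+1)^{1/\eta^2}$ vectors.

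Define $D_p^2=\ell_p^2-2\tilde r\ell_p\ip{y}{e_p}+\tilde r^2$. We have $\norm{p-q}^2=\ell_p^2-2r\ell_p\ip{x}{e_p}+r^2$, and also $r\le\norm{p-q}$ and $\ell_p\le2\norm{p-q}$. Therefore
\[
\big|D_p^2-\norm{p-q}^2\big|\le4\eta r\ell_p+2\eta r^2\le10\eta\norm{p-q}^2 .
\]
Let $\mathcal D$ consist of the vectors given by all possible triples $(p_q,\tilde r,y)$ for which every $D_p^2$ is positive. \qed
\end{proof}

\section{Vector CIVD in Fixed Dimension}\label{sec-sub}

In this section $d$, $t$ and $\eta$ are constants. We construct a random cluster that serves any given query point with probability $\Omega(1/(n^{1/t}\log^2n))$.

\subsection{Windows and Light Points}

Let $\lambda=(n/\eta)^{1/t}$. A {\em window} of level $j\in\mathbb Z$ is a ball $B(z,R)$ with $R=2^j$ and $z\in(R/\sqrt d)\mathbb Z^d$. Every point of $\R^d$ is within $R/2$ of the center of a window of level $j$, and lies in at most $(2\sqrt d+1)^d$ such windows. The {\em resolution} of the window is $\tau(R)=\eta R/(4\lambda)$. Write $N(x,s)=|P\cap B(x,s)|$.

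\begin{definition}
A point $p\in P\cap B(z,R)$ is {\em light} in the window $B(z,R)$ if $N(p,\tau(R))\le N(z,2R)/2$. Otherwise it is {\em heavy} in that window.
\end{definition}

The following count resembles the heavy path argument \cite{ST}.

\begin{lemma}\label{lem-light}
Any two heavy points of a window $B(z,R)$ are within distance $2\tau(R)$. Every point of $P$ is light in at most $M$ windows, over all levels, where $M=O(\log^2n)$.
\end{lemma}
\begin{proof}
The balls of radius $\tau(R)$ about two heavy points lie in $B(z,2R)$. Each contains more than half of $P\cap B(z,2R)$, so they intersect.

Fix $p$. Let $L=\lceil\log_2(12\lambda/\eta)\rceil$, so that $\tau(2^LR)\ge3R$. The function $g(j)=\log_2N(p,\tau(2^j))$ is nondecreasing, with values in $[0,\log_2n]$. If $p$ is light in a window $B(z,R)$ of level $j$, then
\[
N(p,3R)\ge N(z,2R)\ge2N(p,\tau(R)),
\]
and so $g(j+L)\ge g(j)+1$. This happens for at most $\log_2n$ levels in each residue class modulo $L$. Hence $M=(2\sqrt d+1)^dL\log_2n$ will do. \qed
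\end{proof}

\subsection{Sampling Algorithm}

By Lemma \ref{lem-light}, at most $nM$ windows have a light point. Algorithm \ref{alg} makes independent random choices for them.

\begin{algorithm}[h]
\caption{Random-Cluster$(P,\eta)$}\label{alg}
\textbf{Input:} The point set $P$ and the accuracy $\eta$.\\
\textbf{Output:} A cluster $C\subseteq P$.
\begin{enumerate}
\item Choose a uniformly random bit $\chi$.
\item Make each window that has a light point {\em active} with probability $\eta/M$.
\item For each active window $B(z,R)$, choose a uniformly random unit vector $u$ and a uniformly random $s\in[-R,R]$. The halfspace of the window is $\{x:\ip{x-z}{u}>s\}$.
\item If $p$ is light in exactly one active window, put $p$ in $C$ when it lies in the halfspace of that window. Put every other point of $P$ in $C$ when $\chi=1$.
\end{enumerate}
\end{algorithm}

\subsection{Algorithm Analysis}

\begin{lemma}\label{lem-sample}
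For every query point $q$, the output of Algorithm \ref{alg} satisfies $F(C,q)\ge\Fm(q)-5\eta W(q)$ with probability $\Omega(1/(n^{1/t}\log^2n))$.
\end{lemma}
\begin{proof}
Let $r=r(q)$ and $W=W(q)$. Let $u^*$ attain the maximum in Lemma \ref{lem-basic}(a), and put $C^*=\{p:\ip{p-q}{u^*}>0\}$. Call $p$ {\em wrong} if it belongs to exactly one of $C$ and $C^*$. Then
\begin{equation}\label{eq-wrong}
F(C,q)\ge\sum_{p\in C}\ip{v_p}{u^*}=\Fm(q)-\sum_{p\text{ wrong}}|\ip{v_p}{u^*}| .
\end{equation}

Let $R$ be the power of two with $2\lambda r\le R<4\lambda r$. Then $\tau=\tau(R)<\eta r$. Take a window $B=B(z,R)$ with $\norm{z-q}\le R/2$. It contains $B(q,\lambda r)$. We set aside three kinds of points.
\begin{itemize}
\item Points outside $B$. Their total strength is at most $n(\lambda r)^{-t}=\eta r^{-t}\le\eta W$.
\item {\em Marginal} points, for which $|\ip{p-q}{u^*}|\le2\eta\norm{p-q}$. They contribute at most $2\eta W$ to the last sum in (\ref{eq-wrong}).
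\item {\em Disturbed} points, which are light in some active window other than $B$. By Lemma \ref{lem-light}, each point is disturbed with probability at most $\eta$.
\end{itemize}

The heavy points of $B$ that are not marginal lie either all in $C^*$ or all outside it. Indeed, two of them on opposite sides would be more than $4\eta r>2\tau$ apart, contrary to Lemma \ref{lem-light}. Let $\chi^*=1$ in the first case and $\chi^*=0$ in the second. Consider the following three events, which are independent.

$E_1$: $\chi=\chi^*$. This has probability $1/2$.

$E_2$: the disturbed points have total strength at most $2\eta W$. By Markov's inequality, this has probability at least $1/2$.

$E_3$: the window $B$ is active, and its choices satisfy $\norm{u-u^*}\le\eta$ and $|s-\ip{q-z}{u}|\le\tau$. If $B$ has no light point, we let $E_3$ be the sure event. For every $u$, the admissible values of $s$ form an interval of length $2\tau$ inside $[-R,R]$. Thus
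\[
\Pr[E_3]\ge\frac{\eta}{M}\cdot\Omega(\eta^{d-1})\cdot\frac{\eta}{4\lambda}=\Omega\Big(\frac1{n^{1/t}\log^2n}\Big).
\]

Suppose all three events occur, and let $p\in P\cap B$ be neither marginal nor disturbed. If $p$ is heavy in $B$, then it is light in no active window. It follows $\chi$, and so it is not wrong. If $p$ is light in $B$, then $B$ alone decides its membership, and
\[
\big|(\ip{p-z}{u}-s)-\ip{p-q}{u^*}\big|\le\eta\norm{p-q}+\tau<2\eta\norm{p-q}.
\]
Since $p$ is not marginal, the two compared quantities have the same sign, and again $p$ is not wrong. So the last sum in (\ref{eq-wrong}) is at most $\eta W+2\eta W+2\eta W$. \qed
\end{proof}

\begin{theorem}\label{thm-sub}
Fix $d\ge1$, $t\ge1$ and $0<\epsilon<1$. Every set of $n$ points in $\R^d$ has a $(1-\epsilon)$-approximate vector CIVD with $O(n^{1/t}\log^3n)$ cells.
\end{theorem}
\begin{proof}
Let $\eta=\epsilon/(14dc_t)$ and $\Lambda=2n/\eta$. The set $Q$ of Lemma \ref{lem-net} has polynomial size. Run Algorithm \ref{alg} independently $O(n^{1/t}\log^3n)$ times. By Lemmas \ref{lem-sample} and \ref{lem-basic}(b) and a union bound, with probability at least $1-1/n$ every point of $Q$ is served with ratio $1-10d\eta$ by some output. Add the cluster $P$, which serves the plain points by Lemma \ref{lem-plain}.

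If $q$ is not plain, take $q'\in Q$ within $\eta r(q)$ of $q$. By Lemma \ref{lem-basic}(b) and (c), every cluster $C$ satisfies
\[
|F(C,q)-F(C,q')|\le c_t\eta W(q)\le2dc_t\eta\Fm(q).
\]
Hence the cluster serving $q'$ serves $q$ with ratio $1-10d\eta-4dc_t\eta\ge1-\epsilon$. \qed
\end{proof}

The family can be sampled in polynomial time on a real RAM with floor and logarithm. A point $p$ can be light at radius $R$ only if another point lies at distance between $\tau(R)$ and $3R$ from it, so all relevant windows can be listed.

\subsection{Optimality of the Exponent}

The lower bound places masses at all scales, so that a good cluster for $q$ reveals almost all digits of $q$.

\begin{theorem}\label{thm-sublow}
Let $d\ge1$, $t>1$ and $\gamma>0$. There is an $\epsilon>0$ such that, for infinitely many $n$, some set of $n$ points in $\R^d$ has no $(1-\epsilon)$-approximate vector CIVD with fewer than $n^{1/t-\gamma}$ cells.
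\end{theorem}
\begin{proof}
All points and queries lie on one line, which we identify with $\R$. Let $b\ge4$ and $h$ be integers. For $0\le j<h$ and $0\le i\le b^{h-j}$, place a {\em group of level $j$} at position $ib^j$. It consists of $\lceil b^{jt}\rceil$ points within distance $1/4$ of that position, and all points are distinct. Then $n\le4hb^{ht}$. We use the $(b-2)^h$ queries
\[
q=\tfrac12+\sum_{j=0}^{h-1}a_jb^j,\qquad a_j\in\{1,\dots,b-2\}.
\]

The distance from a query to a point of a group is within a factor $2$ of its distance to the position of the group. On each side of $q$, the positions of level $j$ are at distances at least $b^{j-1},b^j,2b^j,3b^j,\dots$. So each level contributes at most
\[
A=2^{t+2}\Big(b^t+\sum_{i\ge1}i^{-t}\Big)<\infty
\]
to $W(q)$, and $\Fm(q)\le Ah$.

Fix a cluster $C$. We count the queries that it serves with ratio $1-\epsilon$ and with total force pointing to the right; the other direction is symmetric. Call $p$ {\em wrong} if $p>q$ and $p\notin C$, or if $p<q$ and $p\in C$. The total strength of the wrong points is
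\[
\sum_{p>q}\norm{v_p}-F(C,q)\le\Fm(q)-F(C,q)\le\epsilon Ah .
\]

Color a group black if more than half of its points are in $C$, and white otherwise. For a level $j$, put $x=\sum_{i>j}a_ib^i$ and consider the $b+1$ groups of level $j$ at $x,x+b^j,\dots,x+b^{j+1}$. Exactly $a_j+1$ of them lie to the left of $q$. Call the level {\em faithful} if these are white and the others are black.

If level $j$ is not faithful, then at least half of one of these groups is wrong. Those points have strength at least $\frac12b^{jt}(2b^{j+1})^{-t}=\frac12(2b)^{-t}$. Therefore at most $\theta h$ levels are unfaithful, where $\theta=2(2b)^tA\epsilon$.

At a faithful level, $a_j$ is determined by $C$ and the higher digits, since $a_j+1$ is the number of white groups. So $q$ is determined by $C$, the set of unfaithful levels, and the digits at those levels. Counting both directions, $C$ serves at most $2\cdot2^hb^{\theta h}$ queries. The number $k$ of cells is thus at least $(b-2)^h/(2^{h+1}b^{\theta h})$, and
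\[
\liminf_{h\to\infty}\frac{\log k}{\log n}\ge\frac1t\Big(\frac{\log((b-2)/2)}{\log b}-\theta\Big).
\]
Choose $b$ large and then $\epsilon$ small, so that the right side exceeds $1/t-\gamma$. \qed
\end{proof}

\section{Vector CIVD in High Dimensions}\label{sec-high}

From now on $d$ is part of the input, and $t$ remains fixed. An error of $\eta W(q)$ is no longer acceptable, because $W(q)/\Fm(q)$ can grow with $d$. All errors must be measured against $\Fm(q)$ itself.

\subsection{Freezing the Distances}

For positive weights $w=(w_p)_{p\in P}$ and $x\in\R^d$, define
\[
G_w(C,x)=\Big\lVert\sum_{p\in C}w_p(p-x)\Big\rVert,\qquad G_w^*(x)=\max_{C\subseteq P}G_w(C,x).
\]

\begin{lemma}\label{lem-freeze}
If $w_p=(1+\theta_p)\norm{p-q}^{-t-1}$ with $|\theta_p|\le\kappa$ for all $p$, then $|G_w(C,q)-F(C,q)|\le2\kappa\Fm(q)$ for every cluster $C$.
\end{lemma}
\begin{proof}
The difference is at most $\norm{\sum_{p\in C}\theta_pv_p}\le\kappa\max_{\norm u=1}\sum_{p\in P}|\ip{v_p}{u}|$. Now apply Lemma \ref{lem-basic}(a). \qed
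\end{proof}

In the next two lemmas we may scale $w$ and translate the coordinates so that $\sum_pw_p=1$ and $\sum_pw_pp=0$. With $S_C=\sum_{p\in C}w_pp$ and $\alpha_C=\sum_{p\in C}w_p$, we then have
\begin{equation}\label{eq-frozen}
G_w(C,x)=\norm{S_C-\alpha_Cx},\qquad G_w(P,x)=\norm x\le G_w^*(x).
\end{equation}

\begin{lemma}\label{lem-ball}
For every $w$ and every integer $m\ge1$ there is a family of at most $(m+1)n$ clusters that contains, for each $x\in\R^d$, a cluster $C$ with $G_w(C,x)\ge(1/\sqrt2-2/m)G_w^*(x)$.
\end{lemma}
\begin{proof}
For $0\le i\le m$, let class $i$ consist of the clusters with $\lfloor m\alpha_C\rfloor=i$. For such a cluster and $y=(i/m)x$, equation (\ref{eq-frozen}) gives
\begin{equation}\label{eq-class}
\big|G_w(C,x)-\norm{S_C-y}\big|\le G_w^*(x)/m .
\end{equation}

For each nonempty class, let $B(c,R)$ be the smallest ball containing its vectors $S_C$. The center is a convex combination $c=\sum_l\mu_lS_{C_l}$ of vectors on the boundary of the ball. All $S_C$ lie in a subspace of dimension less than $n$, so by Carath\'eodory's theorem $n$ terms suffice. Put the clusters $C_l$ in the family. For every $y$ and every $C$ in the class,
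\[
\sum_l\mu_l\norm{S_{C_l}-y}^2=R^2+\norm{c-y}^2\ge\tfrac12(R+\norm{c-y})^2\ge\tfrac12\norm{S_C-y}^2 .
\]
Apply this to an optimal cluster $C$ for $x$, and use (\ref{eq-class}) twice. \qed
\end{proof}

Lemma \ref{lem-ball} inspects all clusters. For an efficient version we use the following theorem of Nesterov \cite{Nes}. Given vectors $x_1,\dots,x_m$ and a fixed $\delta>0$, a randomized polynomial-time algorithm finds, with high probability, signs $\xi_i\in\{-1,1\}$ for which $\norm{\sum_i\xi_ix_i}$ is at least $\sqrt{2/\pi}-\delta$ times its maximum.

\begin{lemma}\label{lem-three}
For every $w$, one can find in randomized polynomial time three clusters such that, for each $x$, one of them has $G_w(C,x)\ge0.441\,G_w^*(x)$.
\end{lemma}
\begin{proof}
Let $R=\max_C\norm{S_C}$. Since $S_P=0$, we have $R=\frac12\max_\xi\norm{\sum_p\xi_pw_pp}$. Nesterov's algorithm finds $C$ with $\norm{S_C}\ge0.79R$. Take $C$, its complement $\bar C$, and $P$. From $S_{\bar C}=-S_C$ we get
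\[
S_C=(1-\alpha_C)(S_C-\alpha_Cx)-\alpha_C(S_{\bar C}-\alpha_{\bar C}x),
\]
so $C$ or $\bar C$ has value at least $\norm{S_C}$. Thus the best of the three has value at least $\max\{0.79R,\norm x\}\ge\frac{0.79}{1.79}(R+\norm x)$. Finally, $G_w^*(x)\le R+\norm x$ by (\ref{eq-frozen}). \qed
\end{proof}

\subsection{The Threshold for Diagrams}

\begin{theorem}\label{thm-high}
Fix $t\ge1$ and $0<\epsilon<1/2$. Every set of $n$ points, in any dimension, has a $(1/\sqrt2-\epsilon)$-approximate vector CIVD with $n^{O(1/\epsilon^2)}$ cells. The clusters of a $0.44$-approximate vector CIVD can be found in randomized time polynomial in $n$ and $d$.
\end{theorem}
\begin{proof}
Let $\eta$ be a sufficiently small multiple of $\epsilon$, depending only on $t$, and let $\Lambda=2n/\eta$. The cluster $P$ serves the plain points by Lemma \ref{lem-plain}. For each $D\in\mathcal D$ from Lemma \ref{lem-prof}, put $w_p=D_p^{-t-1}$ and add the family of Lemma \ref{lem-ball} with $m=\lceil4/\epsilon\rceil$.

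If $q$ is not plain, one of these weight vectors satisfies the hypothesis of Lemma \ref{lem-freeze} with $\kappa=O(\eta)$. Then $G_w^*(q)\ge(1-2\kappa)\Fm(q)$, and some chosen cluster has
\[
F(C,q)\ge\Big(\big(\tfrac1{\sqrt2}-\tfrac\epsilon2\big)(1-2\kappa)-2\kappa\Big)\Fm(q)\ge\big(\tfrac1{\sqrt2}-\epsilon\big)\Fm(q).
\]
For the second statement, take a small constant $\eta$ and use Lemma \ref{lem-three} in place of Lemma \ref{lem-ball}. \qed
\end{proof}

\begin{theorem}\label{thm-highlow}
Fix $t\ge1$ and $\delta>0$. For all large $d$ there is a set of $O(d^{t+1})$ points in $\R^d$ for which every $(1/\sqrt2+\delta)$-approximate vector CIVD has at least $e^{\delta^2d/2}$ cells.
\end{theorem}
\begin{proof}
Let $\mu=\lceil d^t\rceil$. The set $P$ consists of the origin and, for each of the $2d$ vectors $\pm e_i$, of $\mu$ points within distance $1/d$ of that vector. For $\sigma\in\{-1,1\}^d$ put $q_\sigma=-\varrho\sigma/\sqrt d$, where $\varrho=(\mu\sqrt d)^{-1/t}\le1/d$.

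The origin exerts the force $\mu\sigma$ on $q_\sigma$. By Lemma \ref{lem-basic}(c), a point near $\pm e_i$ exerts a force within $2c_t/d$ of $\pm e_i$. Hence every cluster $C$ has a vector $z_C\in[-1,1]^d$, independent of $\sigma$, with
\[
\big|F(C,q_\sigma)/\mu-\norm{z_C+\iota_C\sigma}\big|\le4c_t .
\]
Here $\iota_C=1$ if $C$ contains the origin, and $\iota_C=0$ otherwise. Choosing $z_C=\sigma$ and $\iota_C=1$ shows that $\Fm(q_\sigma)\ge\mu(2\sqrt d-4c_t)$.

Suppose $C$ serves $q_\sigma$ with ratio $1/\sqrt2+\delta$. For large $d$ this gives $\norm{z_C+\iota_C\sigma}\ge(\sqrt2+\delta)\sqrt d$. That forces $\iota_C=1$ and $\ip{z_C}{\sigma}\ge\delta d$. By Hoeffding's inequality, for a fixed $C$ this holds for at most a fraction $e^{-\delta^2d/2}$ of all $\sigma$. \qed
\end{proof}

\subsection{The Threshold for Queries}

Theorem \ref{thm-highlow} applies only to clusters stored in advance. A query algorithm may instead return a unit vector $u$, which describes the cluster $C_{q,u}=\{p\in P:\ip{p-q}{u}>0\}$.

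\begin{theorem}\label{thm-query}
Fix $t\ge1$ and $\epsilon>0$. After preprocessing in time polynomial in $n$ and $d$, one can find for any given $q$, in time polynomial in $d$ and $\log n$, a vector $u$ such that $C_{q,u}$ serves $q$ with ratio $\sqrt{2/\pi}-\epsilon$ with probability at least $0.9$. Ratio $\sqrt{2/\pi}+\epsilon$ is impossible with polynomial preprocessing and query time, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}
\begin{proof}
We use the structure of \cite{KOR}. It has polynomial preprocessing time, and returns a $2$-approximate nearest neighbor with probability $0.99$ in time polynomial in $d$ and $\log n$. For each $p_0\in P$ we also store the other points sorted by $\norm{p-p_0}$, with suffix sums of $\norm{p-p_0}^{-t}$.

Given $q$, find $p_0$ with $\tilde r=\norm{p_0-q}\le2r(q)$. The numbers $D_p=\max\{\norm{p-p_0},\tilde r\}$ satisfy $\norm{p-q}/2\le D_p\le3\norm{p-q}$. Binary search samples a point $p$ with probability $\pi_p$ proportional to $D_p^{-t}$. The random vector $X=v_p/\pi_p$ has $\norm X\le6^tW(q)$, and
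\[
h(u):=\mathbb E\ip{X}{u}_+=\sum_p\ip{v_p}{u}_+ .
\]

Draw independent copies $X_1,\dots,X_m$, and let $\hat h(u)=\frac1m\sum_i\ip{X_i}{u}_+$. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give, with independent random signs $\sigma_i$,
\[
\mathbb E\sup_{\norm u\le1}|\hat h(u)-h(u)|\le\frac4m\,\mathbb E\Big\lVert\sum_i\sigma_iX_i\Big\rVert\le\frac{4\cdot6^tW(q)}{\sqrt m}.
\]
By Lemma \ref{lem-basic}(b) and Markov's inequality, $m=O(d^2/\epsilon^2)$ samples make the supremum at most $\epsilon\Fm(q)/4$ with probability $0.99$.

Put $X_0=\sum_{i=1}^mX_i$. Then
\[
m\max_{\norm u=1}\hat h(u)=\max_{I\subseteq\{1,\dots,m\}}\Big\lVert\sum_{i\in I}X_i\Big\rVert=\frac12\max_\xi\Big\lVert\sum_{i=0}^m\xi_iX_i\Big\rVert .
\]
So Nesterov's algorithm finds a set $I$ within a factor $\sqrt{2/\pi}-\epsilon/2$ of the maximum. Return the direction $u$ of $\sum_{i\in I}X_i$. Then $\hat h(u)\ge(\sqrt{2/\pi}-\epsilon/2)\max\hat h$, and hence
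\[
F(C_{q,u},q)\ge h(u)\ge(\sqrt{2/\pi}-\epsilon)\Fm(q).
\]

For the hardness, Bri\"et, Regev and Saket \cite{BRS} proved that approximating $\max_\xi\norm{\sum_i\xi_ix_i}^2$ within any constant factor larger than $2/\pi$ is NP-hard. The map $K$ is a bijection of $\R^d\setminus\{0\}$. Place points at $K^{-1}(\pm x_i)$ for all nonzero $x_i$, perturbed negligibly so that they are distinct and rational. Up to this perturbation, convexity gives $\Fm(0)=\max_\xi\norm{\sum_i\xi_ix_i}$. One query at $q=0$, followed by evaluating the returned cluster, approximates this value. \qed
\end{proof}

\section{Distance-based CIVD}\label{sec-dist}

\subsection{A Universal Family of Clusters}

Call an ordering of $P$ {\em $\gamma$-sorted} for $q$ if $\norm{p-q}\le(1+\gamma)\norm{p'-q}$ whenever $p$ precedes $p'$.

\begin{lemma}\label{lem-order}
Let $0<\gamma\le1$. There is a set of $n^{O(1/\gamma^2)}$ orderings of $P$ that contains a $\gamma$-sorted one for every $q$. For fixed $d$ and $\gamma$, there is such a set of size $O(n)$.
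\end{lemma}
\begin{proof}
Let $\eta=\gamma/40$ and $\Lambda=1/\eta$. If numbers $D_p$ approximate the distances $\norm{p-q}$ with relative error $10\eta$, then sorting by $D_p$ gives a $\gamma$-sorted ordering. If $q$ is plain, then $D_p=\max\{\norm{p-p_q},r(q)\}$ has relative error at most $2\eta$, so we may sort by distance from $p_q$. This accounts for $n$ orderings. For the other query points, sort by the vectors of Lemma \ref{lem-prof} or, for fixed $d$, by the distances from the points of Lemma \ref{lem-net}. \qed
\end{proof}

\begin{theorem}\label{thm-dist}
For every $P$ and $0<\gamma\le1$ there is one family of clusters that yields a $(1+\gamma)^{-t}$-approximate CIVD for every monotone distance-based influence function of every degree $t$. It has $n^{O(1/\gamma^2)}$ members in any dimension, and $O(n^2)$ members for fixed $d$ and $\gamma$. For a size-stable function and fixed $d$ and $\gamma$, the ratio $(1+\gamma)^{-t-s}$ is attained with $O(n\log n)$ cells.
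\end{theorem}
\begin{proof}
Take all prefixes of the orderings in Lemma \ref{lem-order}. Let $r_1\le\dots\le r_n$ be the distances from $q$ to $P$, and consider an ordering that is $\gamma$-sorted for $q$. One of the $i$ nearest points occupies position $i$ or later. So the first $i$ points are all within $(1+\gamma)r_i$ of $q$. By monotonicity and homogeneity, the prefix of length $k$ has influence at least $(1+\gamma)^{-t}f_k(r_1,\dots,r_k)$. No cluster of size $k$ has influence larger than $f_k(r_1,\dots,r_k)$.

For a size-stable function, keep only the prefix lengths $\lceil k_0(1+\gamma)^i\rceil$ with $i\ge0$. For every $k\ge k_0$ one of them lies in $[k/(1+\gamma),k]$, and using it costs a further factor of at most $(1+\gamma)^s$. \qed
\end{proof}

In particular, density with a minimum cluster size has an $O(n\log n)$-cell approximate CIVD in fixed dimension, although it is not locally dominating.

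\subsection{Limits of the Bound}

The exponent $1/\gamma^2$ is optimal up to a constant factor, even for a single function.

\begin{theorem}
Let $0<\epsilon\le1/4$ and $k=\lceil1/(4\epsilon^2)\rceil-1$. There is a monotone, size-stable distance-based function of degree $1$ for which the points $e_1,\dots,e_n\in\R^n$ need $\binom nk$ cells at ratio $1-\epsilon$.
\end{theorem}
\begin{proof}
Let $f_j=1/r_j$ for $j\ge k$, and $f_j=0$ for $j<k$. For a set $S$ of $k$ input points, put $q=\sum_{p\in S}p/\sqrt k$. Its squared distance is $2-2/\sqrt k$ to the points of $S$ and $2$ to all others. So every cluster other than $S$ has ratio at most $(1-1/\sqrt k)^{1/2}\le1-1/(2\sqrt k)<1-\epsilon$. \qed
\end{proof}

Finally, some hypothesis must take the place of local domination.

\begin{theorem}\label{thm-nold}
There is a distance-based influence function that is similarity invariant and local, and for every $n$ a set of $n$ points on the line, such that every $0.8$-approximate CIVD has at least $2^{n-2}$ cells.
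\end{theorem}
\begin{proof}
Let $T_1,T_2,\dots$ list the finite subsets of $\{0,3,6,\dots\}$ that contain $0$, each infinitely often. For a cluster with $k\ge2$ points, put $s=\ln(r_2/r_1)$ and $X=\{\ln(r_i/r_2):2\le i\le k\}$. With $d_H$ denoting Hausdorff distance, define
\[
g=\max_j\big(1-|s-2^j|-d_H(X,T_j)\big)_+,\qquad F=(1+g)/r_1 .
\]
For $k=1$ put $g=0$. This function has degree $1$. If each $\ln r_i$ changes by at most $\delta$, then $g$ changes by at most $4\delta$. So $F$ is local.

Let $P=\{0\}\cup\{e^{3i}:0\le i\le n-2\}$. Fix $T\subseteq\{0,3,\dots,3(n-2)\}$ containing $0$, and let $q=-e^{-2^j}$, where $j\to\infty$ through indices with $T_j=T$. The cluster $C_T=\{0\}\cup\{e^x:x\in T\}$ has influence $(2-o(1))e^{2^j}$. Hence, for large $j$, any cluster $C$ that serves $q$ with ratio $0.8$ contains $0$ and has $g>1/2$.

If $e^{3i}$ is the smallest positive point of $C$, then $s=2^j+3i+o(1)$. So $g>1/2$ forces $i=0$, and forces the maximum defining $g$ to be attained at $j$. Distinct nonempty subsets of $3\mathbb Z$ have Hausdorff distance at least $3$, so $C=C_T$. There are $2^{n-2}$ choices of $T$. \qed
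\end{proof}

\begin{thebibliography}{99}

\bibitem{AAFM} A. Abdelkader, S. Arya, G.D. da Fonseca, and D.M. Mount, ``Approximate Nearest Neighbor Searching with Non-Euclidean and Weighted Distances,'' {\em Proc. SODA}, 2019, pp.~355--372; arXiv:2306.15621.

\bibitem{AS} P.K. Agarwal and R. Sharathkumar, ``Streaming Algorithms for Extent Problems in High Dimensions,'' {\em Algorithmica}, 72 (2015), 83--98.

\bibitem{AK} N. Alon and B. Klartag, ``Optimal Compression of Approximate Inner Products and Dimension Reduction,'' {\em Proc. FOCS}, 2017.

\bibitem{AFM} S. Arya, G.D. da Fonseca, and D.M. Mount, ``Optimal Approximate Polytope Membership,'' {\em Proc. SODA}, 2017; arXiv:1612.01696.

\bibitem{AMM} S. Arya, T. Malamatos, and D.M. Mount, ``Space-Time Tradeoffs for Approximate Nearest Neighbor Searching,'' {\em JACM}, 57(1) (2009), 1:1--1:54.

\bibitem{AMVX} S. Arya, D.M. Mount, A. Vigneron, and J. Xia, ``Space-Time Tradeoffs for Proximity Searching in Doubling Spaces,'' arXiv:2611.36466, 2026.

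\bibitem{BCIS} A. Backurs, M. Charikar, P. Indyk, and P. Siminelakis, ``Efficient Density Evaluation for Smooth Kernels,'' {\em Proc. FOCS}, 2018.

\bibitem{BRS} J. Bri\"et, O. Regev, and R. Saket, ``Tight Hardness of the Non-Commutative Grothendieck Problem,'' {\em Theory of Computing}, 13(15) (2017), 1--24.

\bibitem{CK} P.B. Callahan and S.R. Kosaraju, ``A Decomposition of Multidimensional Point Sets with Applications to $k$-Nearest-Neighbors and $n$-Body Potential Fields,'' {\em JACM}, 42(1) (1995), 67--90.

\bibitem{CHLX} D.Z. Chen, Z. Huang, Y. Liu, and J. Xu, ``On Clustering Induced Voronoi Diagrams,'' arXiv:2404.18906; preliminary version in {\em Proc. FOCS}, 2013.

\bibitem{GIV} A. Goel, P. Indyk, and K. Varadarajan, ``Reductions among High Dimensional Proximity Problems,'' {\em Proc. SODA}, 2001.

\bibitem{Har01} S. Har-Peled, ``A Replacement for Voronoi Diagrams of Near Linear Size,'' {\em Proc. FOCS}, 2001, pp.~94--103.

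\bibitem{HK14} S. Har-Peled and N. Kumar, ``Down the Rabbit Hole: Robust Proximity Search and Density Estimation in Sublinear Space,'' {\em SIAM J. Comput.}, 43(4) (2014).

\bibitem{HK15} S. Har-Peled and N. Kumar, ``Approximating Minimization Diagrams and Generalized Proximity Search,'' {\em SIAM J. Comput.}, 44(4) (2015).

\bibitem{HX} Z. Huang and J. Xu, ``An Efficient Sum Query Algorithm for Distance-Based Locally Dominating Functions,'' {\em Proc. ISAAC}, 2017.

\bibitem{IM} P. Indyk and R. Motwani, ``Approximate Nearest Neighbors: Towards Removing the Curse of Dimensionality,'' {\em Proc. STOC}, 1998, pp.~604--613.

\bibitem{KOR} E. Kushilevitz, R. Ostrovsky, and Y. Rabani, ``Efficient Search for Approximate Nearest Neighbor in High Dimensional Spaces,'' {\em SIAM J. Comput.}, 30(2) (2000), 457--474.

\bibitem{LT} M. Ledoux and M. Talagrand, {\em Probability in Banach Spaces}, Springer, 1991.

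\bibitem{NN} S. Narayanan and J. Nelson, ``Optimal Terminal Dimensionality Reduction in Euclidean Space,'' {\em Proc. STOC}, 2019.

\bibitem{Nes} Yu. Nesterov, ``Semidefinite Relaxation and Nonconvex Quadratic Optimization,'' {\em Optimization Methods and Software}, 9 (1998), 141--160.

\bibitem{Nov} A.B.J. Novikoff, ``On Convergence Proofs on Perceptrons,'' {\em Proc. Symposium on the Mathematical Theory of Automata}, 1962, pp.~615--622.

\bibitem{ST} D.D. Sleator and R.E. Tarjan, ``A Data Structure for Dynamic Trees,'' {\em J. Comput. System Sci.}, 26(3) (1983), 362--391.

\end{thebibliography}
\end{document}
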